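\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rsch}{r_{\mathrm{sch}}}
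\newcommand{\rschz}{r_{\mathrm{sch}^0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Catalecticant rank and border scheme length]{The gap between the catalecticant rank and the border scheme length of a tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For forms of degree $d\ge 2r$, the minors of size $r+1$ of the catalecticant
matrices cut out the $r$-th cactus variety. We determine, up to an absolute
constant, what remains of this statement when no condition is put on the degree.
A form of catalecticant rank $r$ has scheme length at most $(d-1)r+2$. We prove
that, for all large $r$, some of these forms have \emph{border} scheme length at
least $(d-3)r/6$. More generally, for partially symmetric tensors of any format,
the largest ratio between the two ranks is comparable to the number of
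catalecticant matrices. For tensors of order $d$ without symmetry it is of order
$2^d$. The proof rests on a lower bound which survives limits and which adds up
contributions from all the catalecticant matrices.
\end{abstract}

\maketitle

\section*{Introduction}

To decompose a symmetric tensor of order $d$, that is a form $f$ of degree $d$,
is to write it as a sum of powers of linear forms,
$$ f=l_1^d+\cdots+l_r^d . $$
The least possible $r$ is the \emph{rank} $r(f)$, and the least $r$ for which $f$
is a limit of such sums is the \emph{border rank} $r_\sigma(f)$. Both are
difficult to compute. Since Sylvester, the first tool used to estimate them has
been the sequence of catalecticant matrices of $f$. The largest of their ranks is
the \emph{catalecticant rank} $r_H(f)$; we refer to \cite{IK} for its history.

Between $r_H(f)$ and $r(f)$ lie several notions in which the points $[l_i]$ are
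replaced by a finite scheme. The \emph{scheme length} $\rschz(f)$, or cactus rank,
is the least length of a finite scheme apolar to $f$ (\cite{IK}, \cite{RS}). The
closure of the set of forms of scheme length at most $r$ is the \emph{cactus
variety} $\cK^d_r$ of \cite{BB14}, and the least $r$ with $f\in\cK_r^d$ is the
\emph{border scheme length} $\rsch(f)$, or border cactus rank. Bernardi, Brachat
and Mourrain \cite{BBM} proved that these two numbers can equally be defined by
generalized decompositions, or by flat extensions of the catalecticant matrices.
Their comparison leads to the following hierarchy:
\begin{equation}\label{eq:table}
r_H(f)\ \le\ \rsch(f)\ \le\
\left\{\begin{array}{c}\rschz(f)\\[2pt] r_\sigma(f)\end{array}\right\}\ \le\ r(f).
\end{equation}

This paper is about the first inequality, which links the rank given by linear
algebra to all the others. It is an equality when $d\ge 2r_H(f)$ (\cite{BB14},
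\cite[Section 3]{BBM}; see \cite{BBF} for other varieties). For an arbitrary form,
the local apolar scheme of Bernardi and Ranestad \cite{BR} has length at most the
\emph{sum} of the ranks of the catalecticant matrices, so that
\begin{equation}\label{eq:upper}
\rsch(f)\le\rschz(f)\le (d-1)\,r_H(f)+2 .
\end{equation}
One may hope to do much better. For a general form of any degree and in any
number of variables, the scheme of \cite{BR} has length at most $2r_H(f)$.
Moreover, passing to the closure can make the scheme length drop \cite{BB15}.

The known lower bounds do not settle the question. The bound of Ranestad and
Schreyer \cite{RS} gives a ratio $\rschz/r_H$ of order $\sqrt d$ for
$x_1\cdots x_d$, but its proof does not apply to limits. Determinantal equations,
such as the Young flattenings of \cite{LO}, do bound the border scheme length
(\cite{Ga17}, \cite{Bu26}; see also \cite{EGOW}), and so does border apolarity
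\cite{BB26}. Determinantal bounds multiply under tensor products \cite{CJZ}: for
instance, the powers of a general $3\times3\times3$ tensor give a ratio of at
least $(3/2)^{d/3}$ for tensors of order $d$ without symmetry, for which the factor
in \eqref{eq:upper} becomes $2^d-2$. As far as we know, none of these methods has
been shown to reach the order of the upper bound.

Our main result is that \eqref{eq:upper} is optimal up to an absolute constant,
even for the border scheme length. In Corollary \ref{cor:forms} we show that, for
every $d\ge4$ and all large $r$,
$$
\frac{d-3}{6}\,r\ \le\ \max\{\,\rsch(f)\mid \deg f=d,\ r_H(f)\le r\,\}\ \le\ (d-1)\,r+2,
$$
the number of variables being unrestricted. This is a special case of Theorem
\ref{thm:main}, which treats partially symmetric tensors of any format
$(d_1,\ldots,d_g)$: the largest ratio $\rsch/r_H$ is comparable to the number
$(d_1+1)\cdots(d_g+1)$ of catalecticant matrices. For tensors of order $d\ge 4$
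without symmetry, $r_H$ is the largest rank of a flattening, and we get for all
large $r$
$$
\frac{2^{d-2}-2}{6}\,r\ \le\ \max\{\,\rsch(f)\mid r_H(f)\le r\,\}\ \le\ (2^d-2)\,r+2 .
$$

The proof has two parts. We first build a sum of tensors, each of which has large
catalecticant matrices only in a bounded number of degrees, and we spread these
degrees over the whole range. Hilbert functions with isolated peaks go back to
Stanley \cite{St} and Boij \cite{Bo}. The catalecticant rank of the sum is then
comparable to that of one summand. We next show that an apolar scheme has to pay
for every summand. Such a scheme gives a Hankel matrix of small rank in which the
peaks appear as diagonal blocks, while most other blocks are unknown and may
diverge in a limit. We control the rank of this completion by a variant of Cartan's
inequality for the prolongation of a tableau (see \cite[Chapter IV]{BCGGG}),
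followed by a count of parameters.

\vskip.08in
Section \ref{sec:prelim} contains the notation and the lemma on tableaux. In
Section \ref{sec:ranks} we recall the ranks to be compared, with examples, and the
upper bound. The completion problem is treated in Section \ref{sec:completion},
and the main results are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The field $\KK$ is algebraically closed of characteristic $0$, and closures are
taken in the Zariski topology. We write $E^*$ for the dual of a vector space $E$
and $\Gr(z,E)$ for the Grassmannian of its subspaces of dimension $z$.

Let $S$ be the multihomogeneous coordinate ring of
$\PP=\PP^{n_1}\times\cdots\times\PP^{n_g}$. It is a polynomial ring graded by
$\NN^g$, and the degree of each variable is a vector of the standard basis. For
$\kb\in\NN^g$ we denote by $S^{\kb}$ the component of degree $\kb$ and we put
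$|\kb|=k_1+\cdots+k_g$. Degrees are compared coordinate by coordinate.

A \emph{tensor of format} $\db=(d_1,\ldots,d_g)$ is an element $f\in S^{\db}$, and
its \emph{order} is $d=|\db|$. Symmetric tensors are the case $g=1$, to which the
reader may restrict on a first reading. Tensors without symmetry are the case
$\db=(1,\ldots,1)$. The number of degrees $\kb$ with $0\le\kb\le\db$ is
$$ c(\db)=(d_1+1)\cdots(d_g+1). $$

The apolar product gives an isomorphism $f\mapsto f^*$ from $S^{\db}$ to
$(S^{\db})^*$. We only need to know that it is diagonal: the value of $f^*$ on a
monomial is a fixed non-zero multiple of the coefficient of this monomial in $f$.

The dual $S^*$ is an $S$-module, with $(p\cdot\Lambda)(q)=\Lambda(pq)$. The
\emph{Hankel operator} of $\Lambda\in S^*$ is the map $H_\Lambda:S\to S^*$,
$p\mapsto p\cdot\Lambda$. Its kernel is an ideal, on which $\Lambda$ vanishes.

A \emph{block} is the span of a set of variables of $S$ of the same degree. If
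$V_1,\ldots,V_k$ are blocks without common variables, their product
$V_1\cdots V_k\subset S$ is spanned by monomials and is isomorphic to
$V_1\otimes\cdots\otimes V_k$.

\subsection{Tableaux and prolongations}
Let $E$ and $Y$ be vector spaces of finite dimension.

\begin{definition}
A {\em tableau} is a linear subspace $\cA\subset\Hom(E,Y^*)$. Its
{\em prolongation} $\cA^{(1)}$ is the space of the symmetric bilinear maps
$\tau:E\times E\to Y^*$ such that $\tau(v,\cdot)\in\cA$ for all $v\in E$.
For a subspace $F\subset Y^*$, we denote by $\cA^{(1)}_F$ the image of
$\cA^{(1)}$ in the space of bilinear maps $E\times E\to Y^*/F$.
\end{definition}

The next lemma is obtained by stopping the proof of Cartan's inequality after $s$
steps. What is left is handled by a classical remark of Flanders \cite{Fl} on
linear spaces of matrices of bounded rank.

\begin{lemma}\label{lem:cartan}
Let $\cA$ be a tableau of dimension $N$ and let $s\ge1$ be an integer. There is a
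subspace $F\subset Y^*$ such that
$$ \dim\cA^{(1)}_F\ \le\ sN-\binom s2\dim F . $$
\end{lemma}

\begin{proof}
For $v_1,\ldots,v_s\in E$ put
$\cA_i=\{\alpha\in\cA\mid\alpha(v_1)=\cdots=\alpha(v_i)=0\}$. We choose the
vectors $v_i$ general, so that each $N_i=\dim\cA_i$ is as small as possible. Let
$z_i=N_{i-1}-N_i$. By the minimality of $N_i$, for every $v\in E$ we have
\begin{equation}\label{eq:maxrank}
\dim\{\alpha(v)\mid\alpha\in\cA_{i-1}\}\le z_i ,
\end{equation}
with equality for $v=v_i$. Taking $v=v_{i+1}$ and using $\cA_i\subset\cA_{i-1}$,
we get $z_{i+1}\le z_i$. Let
$$ F=\{\alpha(v_s)\mid\alpha\in\cA_{s-1}\},\qquad z=\dim F=z_s . $$
Then $N_i\le N-iz$ for $0\le i\le s$.

We claim that every $\alpha\in\cA_s$ takes its values in $F$. Suppose that
$\alpha(v)\notin F$, and choose $\alpha_1,\ldots,\alpha_z\in\cA_{s-1}$ whose values
at $v_s$ form a basis of $F$. The vectors
$$ \alpha_1(v_s+\epsilon v),\ \ldots,\ \alpha_z(v_s+\epsilon v),\ \alpha(v) $$
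are independent for $\epsilon=0$, hence for some $\epsilon\ne0$. As
$\alpha(v_s+\epsilon v)=\epsilon\,\alpha(v)$, this contradicts \eqref{eq:maxrank}
for $i=s$.

Now let $\cB_i$ be the space of the $\tau\in\cA^{(1)}$ such that
$\tau(v_1,\cdot)=\cdots=\tau(v_i,\cdot)=0$. By symmetry, if $\tau\in\cB_i$ then
$\tau(v,\cdot)\in\cA_i$ for every $v\in E$. In particular
$\tau\mapsto\tau(v_i,\cdot)$ embeds $\cB_{i-1}/\cB_i$ in $\cA_{i-1}$, and by the
claim the elements of $\cB_s$ take their values in $F$. Therefore
$$ \dim\cA^{(1)}_F\le\dim\cB_0/\cB_s\le\sum_{i=0}^{s-1}N_i\le sN-\binom s2 z . $$
This proves the lemma.
\end{proof}

\section{Ranks of tensors}\label{sec:ranks}

\subsection{Catalecticant rank}

\begin{definition}[Catalecticant rank]
Let $f\in S^{\db}$ and $0\le\kb\le\db$. The {\em catalecticant} of $f$ in degree
$\kb$ is the bilinear form
$$ S^{\kb}\times S^{\db-\kb}\to\KK,\qquad (p,q)\mapsto f^*(pq). $$
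We denote its rank by $h_{\kb}(f)$. The {\em catalecticant rank} of $f$ is
$r_H(f)=\max_{\kb}h_{\kb}(f)$.
\end{definition}

The numbers $h_{\kb}(f)$ form the Hilbert function of the apolar algebra of $f$.
They are subadditive in $f$, and $h_0(f)=h_{\db}(f)=1$ if $f\ne0$.

\begin{lemma}\label{lem:multilinear}
Let $V_1,\ldots,V_d$ be blocks without common variables and let
$f\in V_1\cdots V_d\subset S^{\db}$. For $I\subset\{1,\ldots,d\}$ put
$D_I=\prod_{i\in I}\dim V_i$. Then
$$ h_{\kb}(f)\le\sum_I\min\{D_I,D_{I^c}\}, $$
where the sum is over the sets $I$ such that $\sum_{i\in I}\deg V_i=\kb$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be monomials with $f^*(pq)\ne0$. Then
$p\in\prod_{i\in I}V_i$ and $q\in\prod_{i\notin I}V_i$ for some $I$. Apart from
zero rows and columns, the matrix of the catalecticant is therefore block
diagonal, with one $D_I\times D_{I^c}$ submatrix for each $I$ in the sum.
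\end{proof}

\subsection{Scheme length and border scheme length}
A finite subscheme $Z\subset\PP$ is \emph{apolar} to $f\in S^{\db}$ if $f^*$ is
zero on the forms of degree $\db$ which vanish on $Z$.

\begin{definition}[Scheme length and border scheme length]
The {\em scheme length} $\rschz(f)$ is the least length of a finite scheme apolar
to $f$. The {\em cactus variety} $\cK^{\db}_N$, seen here as a cone in $S^{\db}$,
is the closure of $\{f\mid\rschz(f)\le N\}$. The {\em border scheme length}
$\rsch(f)$ is the least $N$ such that $f\in\cK_N^{\db}$.
\end{definition}

Our lower bound uses only the following well-known property of apolar schemes.

\begin{lemma}\label{lem:extension}
If $\rschz(f)\le N$, there is $\Lambda\in S^*$ which coincides with $f^*$ on
$S^{\db}$ and satisfies $\rank H_\Lambda\le N$.
\end{lemma}

\begin{proof}
Let $Z$ be apolar to $f$, of length at most $N$, and let $B$ be its algebra of
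functions. On the $i$-th factor of $\PP$ choose a linear form $u_i$ which vanishes
at no point of $Z$. Sending each variable $x$ of this factor to $x/u_i$ defines a
homomorphism $\iota:S\to B$. Its kernel in degree $\db$ consists of the forms
vanishing on $Z$. Hence $f^*=\phi\circ\iota$ on $S^{\db}$ for some $\phi\in B^*$.
We take $\Lambda=\phi\circ\iota$ on all of $S$. Then $H_\Lambda$ factors through
$B$.
\end{proof}

The upper bound comes from the construction of \cite{BR}; see \cite{Ga23} for its
multigraded version. We recall the argument.

\begin{proposition}\label{prop:upper}
For every non-zero $f\in S^{\db}$ we have
$$ \rsch(f)\le\rschz(f)\le\sum_{0\le\kb\le\db}h_{\kb}(f)\le(c(\db)-2)\,r_H(f)+2 . $$
\end{proposition}

\begin{proof}
Only the middle inequality needs a proof. Set one variable of each factor equal to
$1$, and let $R$ be the polynomial ring in the other variables. This identifies
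$S^{\kb}$ with the span of the monomials of $R$ of degree at most $\kb$. For
$\lambda\in(S^{\kb})^*$, let $\underline\lambda\in R^*$ be its extension by zero on
the other monomials. Let $u$ be a monomial of $R$ of degree $\kb$. If $\kb\le\db$,
then $u\cdot\underline{f^*}=\underline{u\cdot f^*}$, where
$u\cdot f^*\in(S^{\db-\kb})^*$. Otherwise $u\cdot\underline{f^*}=0$. So the ideal
$\{p\in R\mid p\cdot\underline{f^*}=0\}$ has codimension at most
$\sum_{\kb}h_{\kb}(f)$. As $\underline{f^*}$ vanishes on this ideal, the finite
scheme that it defines in the affine chart is apolar to $f$.
\end{proof}

\begin{example}\label{ex:powers}
For $f=x_1^d+\cdots+x_r^d$ we have $h_k(f)=r$ for $0<k<d$, and all the ranks in
\eqref{eq:table} are equal to $r$. Thus the sum of the $h_k(f)$ can exceed the
scheme length by a factor of about $d$.
\end{example}

\begin{example}
For $f=x_1\cdots x_d$ we have $h_k(f)=\binom dk$, and $\rschz(f)=2^{d-1}$ by
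\cite{RS}. Here the scheme length is half the sum of the $h_k(f)$. But only about
$\sqrt d$ terms of this sum are significant, and $\rschz(f)/r_H(f)$ is equivalent
to $\sqrt{\pi d/8}$.
\end{example}

\section{Symmetric completions}\label{sec:completion}

The functional $\Lambda$ of Lemma \ref{lem:extension} is known only on $S^{\db}$.
The catalecticants of $f$ are submatrices of $H_\Lambda$ lying in disjoint sets of
rows and columns, and this alone does not make their ranks add up: matrices
$A_jB_j$ of rank at most $r$ are always the diagonal blocks of the matrix
$(A_iB_j)_{i,j}$ of rank at most $r$. In this section we show that the ranks do add
up, up to a constant, if the blocks are general enough and the completion has a
partial symmetry.

We fix positive integers $\kappa$, $\rho$, $\nu$ and vector spaces
$$ Y=\bigoplus_{j=1}^{\kappa}Y_j,\qquad E=\bigoplus_{j=1}^{\kappa}(P_j\oplus Q_j),
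\qquad\dim P_j=\dim Q_j=\rho . $$
We put $M=\dim Y$ and we regard $Y_j^*$ as the space of the linear forms on $Y$
which vanish on the other summands. Let
$$ O=\bigoplus_{j=1}^{\kappa}(P_j\otimes Q_j)^*,\qquad \cD=(Y^*\otimes O)^{\oplus\nu}. $$
Restricting a bilinear map $\tau:E\times E\to Y^*$ to the products $P_j\times Q_j$
gives an element $\pi(\tau)$ of $Y^*\otimes O$. Note that $\pi$ forgets most of
$\tau$.

\begin{definition}
We denote by $\cC_N\subset\cD$ the set of the $\nu$-tuples
$(\pi(\tau_1),\ldots,\pi(\tau_\nu))$ such that $\tau_1,\ldots,\tau_\nu$ belong to
the prolongation of one and the same tableau $\cA\subset\Hom(E,Y^*)$ of dimension
at most $N$. The {\em diagonal subspace} of $\cD$ is
$$ \cT=\Big(\bigoplus_{j=1}^{\kappa}Y_j^*\otimes(P_j\otimes Q_j)^*\Big)^{\oplus\nu}. $$
\end{definition}

\begin{example}
The tableau $\bigoplus_j\Hom(P_j\oplus Q_j,Y_j^*)$ shows that $\cT\subset\cC_N$ for
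$N=2M\rho$. The next proposition says that, for large $\nu$ and $\rho$, this value
cannot be lowered by more than a constant factor, even if limits are allowed.
\end{example}

\begin{proposition}\label{prop:completion}
Let $s$ be a positive integer such that $\binom s2\ge\rho^2$. If $\cT$ is contained
in the closure of $\cC_N$, then
$$ M\rho^2\ \le\ sN+\frac{2\kappa M\rho N+M^2}{\nu}. $$
\end{proposition}

\begin{proof}
The space $\Hom(E,Y^*)$ has dimension $2\kappa M\rho$. If $N$ is larger than this,
the inequality holds because $s\ge\rho$. Otherwise we can enlarge the tableaux in
the definition of $\cC_N$, and assume that they are points of
$G=\Gr(N,\Hom(E,Y^*))$. We have $\dim G\le2\kappa M\rho N$.

For $0\le z\le M$, let $G_z=\Gr(z,Y^*)$, so that $\dim G_z\le M^2$. Let $\cD_z$ be
the total space of the vector bundle on $G_z$ whose fibre at $F$ is
$((Y^*/F)\otimes O)^{\oplus\nu}$, and let
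$$ q_z:G_z\times\cD\to\cD_z,\qquad (F,D)\mapsto(F,\,D\bmod F). $$
We consider
$$ \Omega_z=\{(\cA,F)\in G\times G_z\mid\dim\cA^{(1)}_F\le sN-z\rho^2\}. $$
This set is constructible, since the dimensions of $\cA^{(1)}$ and of the kernel
of $\cA^{(1)}\to\cA_F^{(1)}$ are semicontinuous. The triples
$$ \big(\cA,\ F,\ (\pi(\tau_1),\ldots,\pi(\tau_\nu))\bmod F\big),\qquad
(\cA,F)\in\Omega_z,\quad\tau_i\in\cA^{(1)}, $$
form a constructible subset of $G\times\cD_z$. Its fibres over $\Omega_z$ have
dimension at most $\nu(sN-z\rho^2)$. Let $\cI_z$ be the closure of its projection to
$\cD_z$. Either $\cI_z$ is empty or
\begin{equation}\label{eq:dimI}
\dim\cI_z\le2\kappa M\rho N+M^2+\nu(sN-z\rho^2).
\end{equation}

Since $G_z$ is projective, the projection of $q_z^{-1}(\cI_z)$ to $\cD$ is closed.
By Lemma \ref{lem:cartan} and the choice of $s$, every $\cA\in G$ occurs in a pair
of some $\Omega_z$. Hence the union of these $M+1$ closed sets contains $\cC_N$. It
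then contains $\cT$, which is irreducible. So there is a $z$ such that
$$ \cF=q_z^{-1}(\cI_z)\cap(G_z\times\cT) $$
projects onto $\cT$. In particular $\dim\cF\ge\dim\cT=\nu M\rho^2$.

Finally we bound the fibres of $q_z:\cF\to\cI_z$. On a fibre, $F$ is fixed and $D$
varies in a translate of
$$ \cT\cap(F\otimes O)^{\oplus\nu}=
\Big(\bigoplus_{j=1}^{\kappa}(F\cap Y_j^*)\otimes(P_j\otimes Q_j)^*\Big)^{\oplus\nu}. $$
The spaces $F\cap Y_j^*$ are independent subspaces of $F$, so the fibres have
dimension at most $\nu z\rho^2$. With \eqref{eq:dimI} this gives
$$ \nu M\rho^2\le\dim\cI_z+\nu z\rho^2\le2\kappa M\rho N+M^2+\nu sN, $$
as required.
\end{proof}

\section{The comparison of the two ranks}\label{sec:main}

We now construct the tensors. Let $\db$ be a format of order $d\ge4$. Choose two
vectors $\eb,\eb'$ of the standard basis, possibly equal, such that
$\db'=\db-\eb-\eb'$ lies in $\NN^g$. Put
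$$ J=\{\ab\in\NN^g\mid\ab\le\db',\ \ab\ne0,\ \ab\ne\db'\},\qquad
\kappa=\#J=c(\db')-2 . $$
Lowering a positive entry of a format by $1$ divides $c$ by at most $2$, so that
\begin{equation}\label{eq:kappa}
\kappa\ge\tfrac14\,c(\db)-2 .
\end{equation}
For symmetric tensors we have $J=\{1,\ldots,d-3\}$ and $\kappa=d-3$.

Let $m_{\ab}$, for $\ab\in J$, be positive integers, and put $m_{\ab}=0$ for
$\ab\notin J$. We set
$$ M=\sum_{\ab\in J}m_{\ab},\qquad\nu=100\,\kappa M,\qquad\rho=t^{d^2}, $$
where $t$ is any integer such that $t\ge2^dM\nu$. If $n_1,\ldots,n_g$ are large
enough, we can choose the following blocks, no two of which have a common variable.
\begin{itemize}
\item One block $X$ of degree $\eb$, with variables $x_1,\ldots,x_\nu$.
\item For each $\ab\in J$, a block $Y_{\ab}$ of degree $\eb'$ and dimension $m_{\ab}$.
\item For each $\ab\in J$, with $a=|\ab|$, blocks $U_{\ab,1},\ldots,U_{\ab,a}$ whose
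degrees add up to $\ab$. The first $a-1$ have dimension $t$ and the last one has
dimension $t^{d^2-(a-1)}$.
\item For each $\ab\in J$, with $b=d-2-|\ab|$, blocks $W_{\ab,1},\ldots,W_{\ab,b}$
whose degrees add up to $\db'-\ab$. The first $b-1$ have dimension $t^d$ and the
last one has dimension $t^{d^2-(b-1)d}$.
\end{itemize}
The products $P_{\ab}=U_{\ab,1}\cdots U_{\ab,a}$ and
$Q_{\ab}=W_{\ab,1}\cdots W_{\ab,b}$ both have dimension $\rho$. Our tensors are the
general elements of the linear space
$$ \cL=\bigoplus_{\ab\in J}X\,Y_{\ab}\,P_{\ab}\,Q_{\ab}\ \subset\ S^{\db}. $$

\begin{lemma}\label{lem:small}
For every $f\in\cL$ and every $0\le\kb\le\db$ we have
$$ h_{\kb}(f)\le\big(m_{\kb-\eb}+m_{\kb-\eb'}+m_{\db-\kb-\eb}+m_{\db-\kb-\eb'}+5\big)\,\rho . $$
\end{lemma}

\begin{proof}
Write $f=\sum_{\ab}f_{\ab}$ with $f_{\ab}\in XY_{\ab}P_{\ab}Q_{\ab}$, and apply
Lemma \ref{lem:multilinear} to each $f_{\ab}$. We have to add the numbers
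$\min\{D_I,D_{I^c}\}$ over the pairs $(\ab,I)$, where $I$ is a set of total degree
$\kb$ taken among the $d$ blocks of $f_{\ab}$.

Let $t^u$ be the product of the dimensions of the blocks $U_{\ab,i}$ in $I$, and
$t^w$ that of the blocks $W_{\ab,i}$ in $I$. If $u+w\ne d^2$, then one of
$t^{u+w}$ and $t^{2d^2-u-w}$ is at most $\rho/t$, so that
$\min\{D_I,D_{I^c}\}\le\nu m_{\ab}\rho/t$. All such pairs together contribute at
most $2^d\nu M\rho/t\le\rho$.

Suppose that $u+w=d^2$. As $w$ is a multiple of $d$, so is $u$. But $u$ lies in
$[0,a-1]$ or in $[d^2-a+1,d^2]$, and $a<d$. Hence $(u,w)$ is $(d^2,0)$ or
$(0,d^2)$. This means that one of the sets $I$ and $I^c$ contains all the blocks of
$P_{\ab}$ and none of those of $Q_{\ab}$. There are eight types of such sets $I$,
according to the side on which $P_{\ab}$, $X$ and $Y_{\ab}$ lie. For each type, the
degree $\kb$ determines $\ab$.

In the four types where $X$ and $Y_{\ab}$ are on the same side, the other side has
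dimension $\rho$. In the four remaining types, the side containing $Y_{\ab}$ has
dimension $m_{\ab}\rho$, and $\ab$ is respectively $\kb-\eb$, $\kb-\eb'$,
$\db-\kb-\eb$ and $\db-\kb-\eb'$. The lemma follows by adding these contributions.
\end{proof}

\begin{proposition}\label{prop:large}
A general $f\in\cL$ satisfies $\rsch(f)\ge0.69\,M\rho$.
\end{proposition}

\begin{proof}
Let $N$ be the least integer such that $\cL\subset\cK_N^{\db}$. As
$\cK^{\db}_{N-1}$ is closed, a general $f\in\cL$ has border scheme length $N$. We
use the notation of Section \ref{sec:completion}, with the index set $J$ and the
subspaces
$$ Y=\bigoplus_{\ab\in J}Y_{\ab},\qquad E=\bigoplus_{\ab\in J}(P_{\ab}\oplus Q_{\ab}) $$
of $S$. For $y\in Y$, $p\in P_{\ab}$ and $q\in Q_{\ab}$, the product $x_iypq$ has
degree $\db$. So we can define a linear map
$\delta=(\delta_1,\ldots,\delta_\nu):S^{\db}\to\cD$ by
$$ \delta_i(f)(y\otimes p\otimes q)=f^*(x_i\,y\,p\,q). $$
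If $f\in\cL$, this value is zero for $y\in Y_{\ab'}$ with $\ab'\ne\ab$, while the
values of $f^*$ on the monomials of $XY_{\ab}P_{\ab}Q_{\ab}$ can be prescribed
arbitrarily. Hence $\delta(\cL)=\cT$.

Now let $f\in S^{\db}$ be any tensor with $\rschz(f)\le N$, and let $\Lambda$ be
given by Lemma \ref{lem:extension}. For $h\in S$ define $\alpha_h\in\Hom(E,Y^*)$ by
$\alpha_h(v)(y)=\Lambda(hyv)$. This map depends only on $H_\Lambda(h)$, so the
$\alpha_h$ form a tableau $\cA$ of dimension at most $N$. The bilinear maps
$$ \tau_i:E\times E\to Y^*,\qquad\tau_i(v,v')(y)=\Lambda(x_i\,y\,v\,v'), $$
are symmetric and $\tau_i(v,\cdot)=\alpha_{x_iv}$. So they belong to $\cA^{(1)}$.
Since $\Lambda=f^*$ on $S^{\db}$, we have $\pi(\tau_i)=\delta_i(f)$. Thus
$\delta(f)\in\cC_N$. By continuity,
$$ \cT=\delta(\cL)\subset\delta(\cK_N^{\db})\subset\overline{\cC_N}. $$

We apply Proposition \ref{prop:completion} with $s=\lceil\sqrt2\,\rho\rceil+1$. We
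have $\binom s2\ge\rho^2$, and $s\le1.42\,\rho$ because $\rho\ge t\ge1600$. With
$\nu=100\,\kappa M$ we obtain
$$ M\rho^2\le1.42\,\rho N+0.02\,\rho N+0.01\,M . $$
Hence $N\ge M(\rho^2-0.01)/(1.44\,\rho)\ge0.69\,M\rho$.
\end{proof}

For a format $\db$ and a positive integer $r$, let $N_{\db}(r)$ be the largest
border scheme length of a tensor of format $\db$ and catalecticant rank at most $r$,
in any number of variables. In other words, $N_{\db}(r)$ is the least $N$ such that
the variety defined by the minors of size $r+1$ of all the catalecticants is always
contained in $\cK_N^{\db}$.

\begin{theorem}\label{thm:main}
Let $\db$ be a format of order at least $4$, and let $\kappa=c(\db')-2$ be as above.
For all large enough $r$ we have
$$ \frac{c(\db)-8}{24}\,r\ \le\ \frac{\kappa}{6}\,r\ \le\ N_{\db}(r)\ \le\ (c(\db)-2)\,r+2 . $$
\end{theorem}

\begin{proof}
The first inequality is \eqref{eq:kappa} and the last one is Proposition
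\ref{prop:upper}. For the middle one we take $m_{\ab}=100$ for all $\ab\in J$, so
that $M=100\,\kappa$. By Lemma \ref{lem:small} and Proposition \ref{prop:large}, a
general $f\in\cL$ satisfies
$$ r_H(f)\le405\,\rho,\qquad\rsch(f)\ge69\,\kappa\rho . $$
Given $r$, let $t$ be the largest integer such that $405\,t^{d^2}\le r$. When $r$
tends to infinity, so does $t$, and $\rho/r$ tends to $1/405$. Thus for large $r$
the condition $t\ge2^dM\nu$ holds and, as $69/405>1/6$, we have
$69\,\kappa\rho\ge\kappa r/6$.
\end{proof}

\begin{corollary}\label{cor:forms}
Let $d\ge4$. For all large enough $r$ there is a form $f$ of degree $d$ such that
$$ r_H(f)\le r\qquad\text{and}\qquad\rsch(f)\ge\frac{d-3}{6}\,r , $$
whereas every form of degree $d$ with $r_H(f)\le r$ satisfies
$\rsch(f)\le(d-1)r+2$. The same statements hold for the border generalized rank and
for the border flat extension rank of \cite{BBM}.
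\end{corollary}

\begin{proof}
For $g=1$ we have $c(\db)=d+1$ and $\kappa=d-3$. The three border ranks are equal
by \cite[Section 3]{BBM}.
\end{proof}

\begin{corollary}\label{cor:segre}
For tensors of order $d\ge4$ without symmetry and all large enough $r$,
$$ \frac{2^{d-2}-2}{6}\,r\ \le\ N_{(1,\ldots,1)}(r)\ \le\ (2^d-2)\,r+2 . $$
\end{corollary}

\begin{proof}
Here $c(\db)=2^d$ and $\kappa=2^{d-2}-2$.
\end{proof}

The sum in Proposition \ref{prop:upper} remains optimal, up to a constant, when the
catalecticants are subject to different bounds in different degrees.

\begin{corollary}\label{cor:weights}
Let $d\ge4$ and let $w_1,\ldots,w_{d-1}$ be positive integers with $w_k=w_{d-k}$.
There are arbitrarily large integers $r$ and forms $f$ of degree $d$ such that
$$ h_k(f)\le r\,w_k\quad(0<k<d)\qquad\text{and}\qquad
\rsch(f)\ge\frac r6\sum_{k=2}^{d-2}w_k . $$
\end{corollary}

\begin{proof}
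Take $m_a=100\,w_{a+1}$ for $1\le a\le d-3$, and $r=405\,\rho$. By Lemma
\ref{lem:small}, every $f\in\cL$ satisfies $h_k(f)\le(400\,w_k+5)\rho\le r\,w_k$. By
Proposition \ref{prop:large}, a general one satisfies
$\rsch(f)\ge69\,\rho\sum_{k=2}^{d-2}w_k$.
\end{proof}

\begin{remark}
The forms of Corollary \ref{cor:forms} have, in every degree, a catalecticant of
rank no larger than that of the sum of $r$ powers of Example \ref{ex:powers}. Yet
they are not limits of forms with a generalized decomposition of size less than
$(d-3)r/6$. By \eqref{eq:table}, the same lower bound holds for their scheme length
and for their border rank.
\end{remark}

\begin{remark}
Several questions are left open. For forms, our two bounds differ asymptotically by
a factor $6$, and we do not know the exact constant. The tensors that we obtain are
general elements of an explicit space spanned by monomials, in a very large number
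of variables; we do not exhibit an individual one. Finally, our results concern only
the first step of \eqref{eq:table}. They do not decide whether the rank, or the
border rank, is bounded by a polynomial in $d$ and $r_H(f)$.
\end{remark}

\end{document}
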